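\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\mathfrak}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title{Separation of Variables on Homogeneous Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in all dimensions, the homogeneous Riemannian manifolds on which the Hamilton--Jacobi equation admits separation coordinates, orthogonal or not. Up to coverings, such a manifold is a product of round spheres and a bundle over a product of complex projective spaces. The fibre is a solvable Lie group, described by an explicit system of quadratic matrix equations. Orthogonal separation occurs exactly on products of spheres, lines and metrics $du^2+\sum e^{-2c_ju}dy_j^2$. In particular, no left invariant metric on a simple Lie group of dimension greater than three is separable. For the compact simply connected examples without a sphere factor we also find all separation coordinates. They are parametrised by a product of real Deligne--Mumford--Knudsen moduli spaces.
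\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{The problem}

Local coordinates $q_1,\dots,q_n$ on a Riemannian manifold are called \emph{separation coordinates} if the geodesic Hamilton--Jacobi equation
\[
g^{ij}\frac{\p S}{\p q_i}\frac{\p S}{\p q_j}=2E
\]
has a solution $S=\sum_iS_i(q_i;c_1,\dots,c_n)$ with $\det(\p^2S/\p q_i\p c_j)\neq0$. We call a manifold \emph{separable} if some open subset carries such coordinates, and \emph{orthogonally separable} if they can be chosen orthogonal. If a metric is not separable, then neither is any Hamilton--Jacobi equation obtained by adding a potential.

The classical examples are the spaces of constant curvature. In his study of the $3$-sphere, Sch\"obel \cite[Section~1.4]{S} singled out the passage to non-constant curvature as a challenge, and named semisimple Lie groups and homogeneous spaces among the natural candidates. One first has to know on which of these spaces separation coordinates exist.

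\begin{Problem}\label{P1}
Determine all homogeneous Riemannian manifolds which are separable, and all which are orthogonally separable.
\end{Problem}

On a sphere, the separation coordinates themselves form an interesting projective variety \cite{S,SV}. This suggests a second problem.

\begin{Problem}\label{P2}
Describe the space of all separation coordinates on compact homogeneous manifolds of non-constant curvature.
\end{Problem}

We solve Problem~\ref{P1} without assumptions on the dimension, the curvature or the isometry group. We solve Problem~\ref{P2} for all simply connected spaces without a round sphere factor.

\subsection{Prior results}

Separation coordinates in constant curvature were classified by Eisenhart \cite E in low dimensions and by Kalnins and Miller \cite{KM86} on $S^n$ and $\R^n$. Orthogonal ones are known in every signature \cite{BKM}, and also under the hypothesis of diagonal curvature \cite{RM}. The algebraic geometric point of view is due to Sch\"obel \cite S. With Veselov he identified the variety of diagonal St\"ackel systems on $S^n$ as $\bar M_{0,n+2}(\R)$ \cite{SV}.

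Boyer, Kalnins and Winternitz \cite{BKW} constructed non-orthogonal separation coordinates on $\C P^n$. Gauduchon and Moroianu \cite{GM} showed that $\C P^n$ and $\mathbb HP^n$, $n\ge2$, have no orthogonal coordinates at all. The work closest to ours is that of Bolsinov, Dullin, Matveev and Nikolayevsky \cite{BDMN}. They solved Problem~\ref{P1} for symmetric spaces of rank one, proved that the list in \cite{BKW} is complete, and proposed higher rank as the next case. Recently they classified separation coordinates on non-flat complex space forms of any signature \cite{BDMN2}. These results use an explicit formula for the curvature tensor, which is not available on a general homogeneous space. We know of no earlier classification for arbitrary homogeneous metrics.

\subsection{Method and results}

Separability is a local property, so we consider simply connected manifolds. A \emph{round sphere} has dimension at least two and arbitrary radius.

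\begin{Theorem}[orthogonal separation]\label{T:orth}
A simply connected homogeneous Riemannian manifold is orthogonally separable if and only if it is a Riemannian product of round spheres, lines and spaces
\begin{equation}\label{diag}
\Bigl(\R^{1+q},\ du^2+\sum_{j=1}^qe^{-2c_ju}dy_j^2\Bigr),\qquad q\ge1,\quad c_j\in\R\setminus\{0\}.
\end{equation}
\end{Theorem}

We call a product of lines and spaces \eqref{diag} a \emph{diagonal space}. There are many more examples with non-orthogonal separation. They are built from the following linear algebraic data:
\begin{enumerate}
\item A Euclidean space $\f y=\bigoplus_b\f y_b$, decomposed orthogonally, and commuting endomorphisms $D_1,\dots,D_p$ preserving the summands. On $\f y_b$, the map $D_a$ is the sum of a scalar $c_{ab}$ and a skew symmetric map. For each $b$, at most one $c_{ab}$ is non-zero.
\item A representation of the Lie algebra $\R^p\ltimes_D\f y$ on a real vector space $\f t$. That is, commuting endomorphisms $A_1,\dots,A_p$ and commuting endomorphisms $B_v$, linear in $v\in\f y$, with $[A_a,B_v]=B_{D_av}$.
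\item A positive definite $Q_0\in S^2\f t$ which, with the notation $X\cdot Q=XQ+QX^t$, satisfies
\begin{equation}\label{alg}
\begin{aligned}
A_a\cdot A_{a'}\cdot Q_0&=0&&\text{for }a\ne a',\\
B_v\cdot A_a\cdot Q_0&=2c_{ab}\,B_v\cdot Q_0&&\text{for }v\in\f y_b,\\
B_v\cdot B_w\cdot Q_0&=0&&\text{for }v\in\f y_b,\ w\in\f y_{b'},\ v\perp w.
\end{aligned}
\end{equation}
\end{enumerate}

\begin{Definition}
The \emph{St\"ackel group} of these data is the solvable group $S=(\R^p\ltimes\f y)\ltimes\f t$ with the left invariant metric
\begin{equation}\label{group}
g_S=\sum_adu_a^2+\sum_be^{-2\sum_ac_{ab}u_a}|dy_b|^2+Q^{-1}(dt,dt),\qquad Q=\rho Q_0\rho^t,\quad\rho=e^{B_y}e^{\sum u_aA_a}.
\end{equation}
\end{Definition}

Let $\f t^\rho$ be the common kernel of the $A_a$ and $B_v$, and choose $Z_1,\dots,Z_l\in\f t^\rho$. Let $g_i$ be a positive multiple of the Fubini--Study metric on $\C P^{k_i}$, and $\theta_i$ the standard connection form of the Hopf bundle $S^{2k_i+1}\to\C P^{k_i}$. Consider
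\begin{equation}\label{model}
\sum_ig_i+\sum_adu_a^2+\sum_be^{-2\sum_ac_{ab}u_a}|dy_b|^2+Q^{-1}\Bigl(dt+\sum_i\theta_iZ_i,\ dt+\sum_i\theta_iZ_i\Bigr).
\end{equation}
If the $Z_i$ generate a discrete subgroup of $\f t$, this is a metric on
\begin{equation}\label{bundle}
P=\bigl(S^{2k_1+1}\times\dots\times S^{2k_l+1}\times S\bigr)/\R^l,
\end{equation}
where $\varphi\in\R^l$ acts by $z_i\mapsto e^{\mathrm i\varphi_i}z_i$ and $t\mapsto t-\sum\varphi_iZ_i$. The manifold $P$ is simply connected and homogeneous under $\prod\mathrm{SU}(k_i+1)\times S$. Any of $p$, $l$, $\f y$, $\f t$ and the $Z_i$ may be zero.

\begin{Theorem}[general separation]\label{T:main}
A simply connected homogeneous Riemannian manifold is separable if and only if it is a Riemannian product of round spheres and a space \eqref{bundle} with a metric \eqref{model}.
\end{Theorem}

Berger spheres are of this form, with $S=\R$. For $p=1$ and $\f y=0$ the equations \eqref{alg} are void, and we obtain all left invariant metrics on groups $\R\ltimes\R^r$. For another family, take $p=0$, a single block $\f y$, an orthogonal sum $\f t=U\oplus U'$ with $Q_0=I$, and maps $B_v\colon U\to U'$ extended by zero. Then \eqref{alg} reads $B_vB_w^t+B_wB_v^t=0$ for $v\perp w$. So every composition formula $|B_v^tz|=|v||z|$ for sums of squares gives a nilpotent St\"ackel group. Thus \eqref{alg} contains Hurwitz's problem, and we do not attempt to list its solutions up to isometry. In the compact case no equations remain.

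\begin{Corollary}[compact spaces and simple groups]\label{C:main}\quad
\begin{enumerate}
\item A compact simply connected homogeneous manifold is separable if and only if it is a product of round spheres and a principal torus bundle over $\C P^{k_1}\times\dots\times\C P^{k_l}$ with a metric $\sum g_i+|dt+\sum\theta_iZ_i|^2$.
\item A simple Lie group with a separable left invariant metric has dimension three.
\end{enumerate}
\end{Corollary}

Separation coordinates are encoded by \emph{St\"ackel systems} $(\f t,W)$. Here $\f t$ is the abelian algebra of Killing fields along the ignorable coordinates and $W$ is a space of Killing tensors; see Definition~\ref{D:St}.

\begin{Theorem}[moduli of separation coordinates]\label{T:moduli}
Let $P$ be one of the torus bundles in Corollary~\ref{C:main}, and suppose that no de Rham factor of $P$ is a round sphere. Then for every St\"ackel system on $P$, the algebra $\f t$ is the Lie algebra of a maximal torus of the isometry group. For a fixed maximal torus, the St\"ackel systems are parametrised by
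\[
\bar M_{0,k_1+2}(\R)\times\dots\times\bar M_{0,k_l+2}(\R).
\]
\end{Theorem}

For $P=\C P^k$ this follows from \cite{BDMN,BKW,SV}.

We never compute the space of Killing tensors of a general homogeneous manifold. Following \cite S, we consider all St\"ackel systems at once, together with the action of the isometry group. They form a compact set, so the real version of Borel's fixed point argument yields a system invariant under a large solvable subgroup. If this system has no singular points, a convexity argument shows that its unipotent symmetries come from ignorable coordinates, and we arrive at a St\"ackel group. If it has a singular point, we construct an isometry whose fixed set has codimension one or two. This produces a fibration over a line, a sphere or a complex projective space, and we continue with the fibre.

\subsection{Generalisations}

Sections~\ref{s2}--\ref{s4} do not use homogeneity, and may serve for other classes of complete analytic metrics. Positive definiteness is used throughout. So is completeness, and we do not treat locally homogeneous metrics without a global homogeneous model. Separable examples of this kind arise from \eqref{model} when the $Z_i$ generate a non-discrete group.

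\subsection{Structure of the article}

Section~\ref{s2} introduces St\"ackel systems and proves compactness. Sections~\ref{s3} and~\ref{s4} study systems without and with singular points. Sections~\ref{s5} and~\ref{s6} apply the results to homogeneous manifolds. The theorems are proved in Section~\ref{s7}.

\section{Properties of St\"ackel systems}\label{s2}

All manifolds are connected and real analytic, as homogeneous ones are. Killing tensors have rank two, and we identify their covariant, contravariant and mixed forms. They are analytic and determined by their $2$-jet at a point. On a simply connected manifold, local Killing fields and tensors extend globally. If the manifold is also complete, so do local isometries. A Killing tensor restricts to a Killing tensor on any submanifold whose tangent spaces it preserves.

\subsection{The normal form}

We use the classical description of separation in positive definite signature \cite{B,KM81}; see also \cite[Theorem~1]{BDMN}. A metric is separable if and only if there are local coordinates $(x_1,\dots,x_m,t_1,\dots,t_r)$ in which
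\begin{equation}\label{nf}
g^{-1}=\sum_ih^i(x)\p_i^2+Q(x),\qquad Q(x)\in S^2\f t,\quad\f t=\operatorname{span}(\p_{t_1},\dots,\p_{t_r}),
\end{equation}
and all $h^k$ and all components of $Q$ solve the Levi-Civita equations
\begin{equation}\label{LC}
\p_i\p_jf=(\p_i\log h^j)\,\p_jf+(\p_j\log h^i)\,\p_if,\qquad i\neq j.
\end{equation}
Orthogonal separation is the case $r=0$. We allow some of the $x_i$ to be ignorable as well.

A tensor $K=\sum\lambda_i(x)h^i\p_i^2+R(x)$ with $R(x)\in S^2\f t$ is Killing if and only if
\begin{equation}\label{KE}
\p_i\lambda_j=(\lambda_i-\lambda_j)\p_i\log h^j,\qquad\p_iR=\lambda_i\p_iQ.
\end{equation}
The Levi-Civita equations say that this linear system is completely integrable. Its solutions then form a space $W$ of dimension $m+r(r+1)/2$, containing $g$ and $S^2\f t$. A function $f(x)$ solves \eqref{LC} exactly if $d(K\,df)=0$ for all $K\in W$.

\begin{Definition}\label{D:St}
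A \emph{St\"ackel system} is a pair $(\f t,W)$ of spaces of global Killing fields and Killing tensors which has the above form on some open set. It is \emph{orthogonal} if $\f t=0$. A point is \emph{singular} if a non-zero element of $W$ vanishes there, and \emph{regular} otherwise. The system is \emph{regular} if all points are.
\end{Definition}

Wherever $V=\f t(x)$ has dimension $r$, the following conditions hold:
\begin{itemize}
\item[$(*)$] $V^\perp$ is integrable. The elements of $W$ are $\f t$-invariant and preserve $V^\perp$. Their restrictions to its leaves commute and satisfy the Nijenhuis integrability conditions.
\end{itemize}
Indeed, after multiplication by a power of the Gram determinant of $\f t$ these are analytic identities on the whole manifold. Recall that for a tensor with simple eigenvalues, the Nijenhuis conditions are polynomial equations in $K$ and $\nabla K$ which say that the eigenlines are coordinate lines \cite S. It follows that the normal form holds near every regular point. The leaves of $V^\perp$ are totally geodesic and inherit an orthogonal St\"ackel system. We call them \emph{sections}.

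We record five elementary facts.
\begin{itemize}
\item[(a)] Commuting Killing fields which are pointwise dependent on an open set are linearly dependent. For if $Y=\sum f_\alpha Y_\alpha$ with pointwise independent $Y_\alpha$, then the $df_\alpha$ annihilate all $Y_\beta$ and $\sum df_\alpha\odot Y_\alpha^\flat=0$, so $df_\alpha=0$. In the same way, a $\f t$-invariant Killing tensor with values in $S^2V$ lies in $S^2\f t$.
\item[(b)] A Killing field normalising $\f t$ preserves $V$ and $V^\perp$. Hence it has the form $\sum\xi_i(x)\p_i+(At+b)\cdot\p_t$, where $A=0$ if it commutes with $\f t$.
\item[(c)] On a complete simply connected manifold, $t\mapsto-t$ extends to an isometric involution $\sigma$ acting by $-1$ on $\f t$. It can be chosen to fix any given regular point.
\item[(d)] If $e$ is a smooth unit eigenvector field of a Killing tensor $K$ with eigenvalue $\lambda$, the Killing equation gives
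\begin{equation}\label{ev}
\operatorname{grad}\lambda=2(K-\lambda)\nabla_ee.
\end{equation}
So if $K$ is diagonal in a smooth orthonormal frame, its eigenvalues satisfy a linear differential equation along every curve. If $K$ vanishes at one point of the domain of the frame, then $K=0$.
\item[(e)] In an orthogonal system, let $F_i\in W$ be the tensor with value $\p_i^2$ at a given regular point. By \eqref{KE} it equals $\p_i^2$ along the hypersurface $x_i=\text{const}$. Thus $F_i=F_i(x_i)$ is a curve in $W$, and
\begin{equation}\label{Fi}
g^{-1}=\sum_ih^i(x)F_i(x_i),\qquad1/h^i(x)=\lambda_i(x)\bigl(F_i(x_i)\bigr).
\end{equation}
The first identity holds in $W$. In the second, $\lambda_i(x)$ is regarded as a linear form on $W$.
\end{itemize}

\subsection{Compactness and ignorable coordinates}

\begin{Lemma}[compactness]\label{compact}
For fixed $r$, the St\"ackel systems form a closed subset of the product of the Grassmannians of the spaces of Killing fields and Killing tensors.
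\end{Lemma}

\begin{proof}
Let $(\f t,W)$ be a limit of St\"ackel systems. Then $\f t$ is abelian, so by (a) it spans a distribution of rank $r$ on an open set. There the conditions $(*)$ pass to the limit, and $W$ contains $g$ and $S^2\f t$. By (a), the restrictions of $W$ to a section form a space of dimension $m$. They commute, so on a smaller open set they are diagonal in a smooth frame. By (d) their $m$ eigenvalues are independent linear forms on $W$. Hence the eigenlines are coordinate lines, the metric has the form \eqref{nf}, and \eqref{KE} has the maximal number of solutions.
\end{proof}

\begin{Lemma}\label{ign}
A Killing field $X$ which commutes with $\f t$ and satisfies $\mathcal L_XW=0$ has the form $\sum\xi_i(x_i)\p_i+b$ with $b\in\f t$, and each $\xi_i\p_i$ is a Killing field. Thus $X$ and $\f t$ lie in the span of the ignorable coordinate fields of one system of separation coordinates.
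\end{Lemma}

\begin{proof}
The form of $X$ follows from (b) and the invariance of the eigenlines. We have $X(\lambda_j)=0$ and $X(R)=0$ for all solutions of \eqref{KE}. Since the $\lambda_i$ are independent, $\xi_i\p_ih^j=0$ for $j\ne i$ and $\xi_i\p_iQ=0$. The remaining Killing equation $\xi_i\p_ih^i=2h^i\xi_i'$ for $\xi_i\p_i$ is then one of those for $X$.
\end{proof}

\section{Regular St\"ackel systems}\label{s3}

In this section $M$ is complete and simply connected.

\subsection{Global coordinates}

We use the following decomposition theorem \cite{BH,Ka}. Suppose $M$ carries two complementary foliations such that any two paths with a common initial point, one tangent to each foliation, are the initial sides of a rectangle. A rectangle is a map $[0,1]^2\to M$ whose two families of parameter lines are tangent to the respective foliations. Then $M$ is the product of two leaves, with the product foliations.

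\begin{Lemma}\label{product}\quad
\begin{enumerate}
\item If no non-zero element of $\f t$ has a zero, then $M=\Sigma\times\f t$ for a complete simply connected section $\Sigma$.
\item A regular orthogonal St\"ackel system has global separation coordinates, ranging over a product of open intervals.
\end{enumerate}
In particular, $M$ is contractible if it has a regular St\"ackel system.
\end{Lemma}

\begin{proof}
In the first case the action of $\f t$ provides the rectangles.

In the second, let $e_1$ be a global unit eigenvector field and $\phi$ its flow, which is complete. Take a compact integral curve of $e_1$, with parameter $x_1\in[0,a]$, and a path $\beta(\tau)$ orthogonal to $e_1$ from its initial point. The curve $F_1(x_1)$ is defined on $[0,a]$, and $\lambda_1$ is constant along $e_1$. By \eqref{Fi}, as long as the rectangle exists it is given by
\[
(x_1,\tau)\longmapsto\phi_{\ell(x_1,\tau)}(\beta(\tau)),\qquad\ell(x_1,\tau)=\int_0^{x_1}\sqrt{\lambda_1(\beta(\tau))(F_1(s))}\,ds.
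\]
If it exists for $\tau<\tau_0$, this formula extends it continuously to $\tau_0$. Finitely many coordinate boxes along the limiting segment extend it beyond $\tau_0$. So $M$ is the product of an integral curve of $e_1$ and a leaf of $e_1^\perp$. The leaf is complete, simply connected and has a regular system, and the other coordinate hypersurfaces are unions of $e_1$-curves. The claim follows by induction.
\end{proof}

\subsection{Unipotent symmetries}

\begin{Proposition}[unipotent symmetries act trivially]\label{unip}
Let $W$ be a regular orthogonal St\"ackel system and $X$ a Killing field such that $\mathcal L_X$ preserves $W$ and is nilpotent on it. Then $\mathcal L_XW=0$.
\end{Proposition}

\begin{proof}
In global coordinates $X=\sum\xi_i(x_i)\p_i$, and each summand is complete because $X$ is. Put $T=-\mathcal L_X|_W$. If $\xi_i\not\equiv0$, restrict $x_i$ to a non-trivial orbit of $\xi_i\p_i$ and use the flow parameter $s_i\in\R$ as coordinate. Then $F_i(s_i)=e^{s_iT}f_i$ with $f_i=F_i(0)$. If $\xi_i\equiv0$, fix $x_i$. Then $f_i=F_i(x_i)$ satisfies $Tf_i=0$. Hence for every $s\in\R^m$ the vectors $e^{s_iT}f_i$ form a basis of $W$, and
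\begin{equation}\label{pos}
g^{-1}=\sum_ih^i(s)\,e^{s_iT}f_i,\qquad h^i(s)>0.
\end{equation}

The determinant of this basis has constant sign. By multilinearity, the vectors stay independent if each is replaced by a positive combination of points of its curve $e^{\R T}f_i$. So for any signs $\varepsilon_i$, the convex cone generated by the curves $\varepsilon_ie^{\R T}f_i$ is not all of $W$. Some linear form $\mu\ne0$ is therefore non-negative on it. Replacing $\mu$ by the leading coefficient of the polynomial $s\mapsto\mu e^{sT}$, we get
\[
\mu\ne0,\qquad\mu T=0,\qquad\varepsilon_i\mu(f_i)\ge0\quad\text{for all }i.
\]
If the image of $T$ contained a vector $v=\sum v_if_i$ with all $v_i\neq0$, the choice $\varepsilon_i=\operatorname{sign}v_i$ would give $0=\mu(v)>0$. So the image lies in a coordinate hyperplane, say the span of $f_1,\dots,f_{m-1}$. This argument used only the independence of the curves, so we can repeat it in that hyperplane. After reordering, $Tf_i\in\operatorname{span}(f_1,\dots,f_{i-1})$ for all $i$.

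Suppose $T\ne0$. Let $f^i$ be the dual basis and $k$ the largest index with $f^kT\neq0$. Then $f^kT^2=0$. Applying $f^i$ to \eqref{pos} shows that $h^i$ is constant for $i>k$. Applying $f^k$ gives
\[
h^k(s)=f^k(g^{-1})-\sum_{i>k}h^i\,f^k(Tf_i)\,s_i.
\]
This is a non-constant affine function on $\R^m$, contradicting $h^k>0$.
\end{proof}

\section{Singular points}\label{s4}

We show that a singular point always gives rise to a reflection in a hypersurface or a rotation about a submanifold of codimension two.

\subsection{Multiple eigenvalues}

\begin{Lemma}\label{cluster}
Let $W$ be an orthogonal St\"ackel system and $T_xM=\bigoplus E_a$ the decomposition into joint eigenspaces at a point $x$. A neighbourhood of $x$ is a product $\prod\Lambda_a$, with $T_x\Lambda_a=E_a$, such that:
\begin{enumerate}
\item $W$ preserves the product foliations and induces a St\"ackel system on each leaf.
\item There are dense open sets $U_a\subset\Lambda_a$ such that the eigenvalues on $T\Lambda_a$ are independent at all points $(y_b)$ with $y_a\in U_a$. The regular set is $\prod U_a$.
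\item If $\dim E_a\ge2$, then $x$ is isolated among the points of its leaf $\Lambda_a$ at which all $K\in W$ are scalar on $T\Lambda_a$.
\end{enumerate}
In particular, the singular set contains no hypersurface.
\end{Lemma}

\begin{proof}
The spectral projections of a generic $K\in W$ extend the $E_a$ to analytic $W$-invariant distributions. At regular points they are spanned by coordinate directions. Hence all their sums are integrable, which gives the product.

If $\dim E_a=1$, put $U_a=\Lambda_a$. Otherwise let $U_a$ be the projection of the regular set, and write points as $(y,z)$ with $y\in\Lambda_a$. Near a regular point $(y_0,z_0)$, the coordinates $x_i$ belonging to $E_a$ are functions of $y$ alone. By analyticity, their coordinate fields are common eigenvectors for $y$ near $y_0$ and \emph{all} $z$. On the leaf $y=y_0$, the tensor $F_i$ has only one non-zero eigenvalue $\lambda_i$, by (e) and analyticity. By \eqref{ev}, $\lambda_i$ satisfies a homogeneous linear equation along this leaf, so it vanishes nowhere. Thus the eigenvalues on $E_a$ are independent for all $z$. At points of $\prod U_a$ there is an analytic eigenframe, so they are regular by (d). This proves 1 and~2.

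Let $Z$ be the set of points as in 3, within a small convex ball of $\Lambda_a$. The integrals $K(\dot\gamma,\dot\gamma)$ take the same values on all unit speed geodesics of $\Lambda_a$ through a point of $Z$. Joining two points of $Z$ shows that these values do not depend on the point. At a point $y\in U_a$, only finitely many unit vectors give these values. So $Z$ lies in finitely many geodesics through $y$. Repeating this with a point $y'\in U_a$ outside these geodesics, we see that $Z$ is finite.

Finally, suppose a hypersurface consists of singular points. Near a generic point of it, the multiplicities are constant along it, and a leaf of dimension at least two is contained in it or meets it transversally. This contradicts~3.
\end{proof}

\begin{Proposition}[mirrors]\label{mirror}
Let $M$ be complete and simply connected, with a St\"ackel system which is not regular. Suppose no non-zero element of $\f t$ has a zero. Then there are a singular point $x$, near which the singular set is a submanifold of codimension two, and an isometric reflection $s$ in a hypersurface $F\ni x$, such that:
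\begin{enumerate}
\item $s$ fixes every element of $\f t$, and $T_xF$ contains the tangent space of the singular set.
\item The restrictions of $\f t$ and $W$ form a St\"ackel system on $F$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We have $M=\Sigma\times\f t$, and the singular set is the preimage of that of the orthogonal system on $\Sigma$. Choose a singular point $x\in\Sigma$ with the maximal number of distinct joint eigenvalues. By Lemma~\ref{cluster}(2), only one joint eigenspace $E$ has dimension $k\ge2$. Otherwise we could split one of them and keep the point singular. By maximality, $W$ is scalar on $E$ at all nearby singular points. So $x$ is an isolated singular point of the leaf $\Lambda$ of $E$, and the singular set near $x$ is the leaf of $E^\perp$.

\emph{Step 1: $k=2$.} Suppose $k\geq3$. A small punctured ball about $x$ in $\Lambda$ is simply connected, so it has an analytic orthonormal eigenframe $e_i$. Let $\varrho$ be the distance from $x$ in $\Lambda$ and write $\nabla\varrho=\sum v_ie_i$. The integrals take the same values on all radial geodesics. Hence $(\p_i\varrho)^2=F_i(x_i)(d\varrho,d\varrho)$ depends only on $x_i$. It follows that each $v_ie_i$ is locally a gradient, and that the zero set of $v_i$ is a union of coordinate hypersurfaces.

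If only one $v_i$ is not identically zero, the distance spheres are coordinate hypersurfaces. They are compact, simply connected and have regular systems, contradicting Lemma~\ref{product}. So at least two $v_i$ are not identically zero. The potential of one of the fields $v_ie_i$ has a critical point on a distance sphere, where $v_i=0$ or $v_i^2=1$. In both cases some $v_j$ has a zero, although $v_j\not\equiv0$ and $v_j^2\not\equiv1$.

The field $N=\nabla\varrho-2v_je_j$ is a gradient of unit length, so its integral curves are geodesics. On a dense set we have $N\ne\pm\nabla\varrho$. The integral curve through such a point misses $x$. If the point is close to $x$, the curve therefore extends for a fixed length in both directions. The Riccati equation then bounds the symmetric operator $\nabla N$ uniformly, as in the removal of singularities of eikonal equations \cite{CC}. So $N$ has a limit at $x$. But $N=\nabla\varrho$ along every radial geodesic meeting the hypersurface $v_j=0$, and there is more than one of these. This is a contradiction.

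\emph{Step 2: the surface $\Lambda$.} Here we follow the classical analysis of quadratic integrals on surfaces \cite{BMF}. The system on $\Lambda$ is spanned by $g$ and a tensor $K$ with $K(x)=0$. In a conformal coordinate $\zeta$, the trace free part of $K$ is $\operatorname{Re}(\varphi(\zeta)\p_\zeta^2)$ with $\varphi$ holomorphic. The gradient of the trace is a multiple of the divergence of this part. Since $K$ has a non-zero $2$-jet, $\varphi$ vanishes to order one or two. In the second case, the leading term of $K$ is a homogeneous quadratic Killing tensor of the plane, hence a real multiple of the square of the rotation field. After a change of $\zeta$, the separation coordinates are therefore
\begin{equation}\label{foci}
x_1+\mathrm ix_2=\sqrt\zeta\qquad\text{or}\qquad x_1+\mathrm ix_2=\log\zeta.
\end{equation}

Write the metric of $\Lambda$ as $\omega\,(dx_1^2+dx_2^2)$. Let $f$ be a solution of \eqref{LC} which is analytic at $x$, for instance $f=1$. On $\Lambda$, \eqref{LC} says that $\omega f=\alpha(x_1)+\beta(x_2)$. In the first case of \eqref{foci}, $\omega f$ is invariant under $(x_1,x_2)\mapsto(-x_1,-x_2)$, so $\beta$ is even. In the second, $\omega f\to0$ as $x_1\to-\infty$, so $\beta$ is constant. In both cases $\omega$ and $f$ are even in $x_2$.

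\emph{Step 3: the reflection.} The coordinates $x_3,\dots,x_m$ can be chosen analytic at $x$. Then $h^3,\dots,h^m$ and $Q$ are analytic at $x$. By Step~2, all coefficients in \eqref{nf} are even in $x_2$ along $\Lambda$. The equations \eqref{LC} express all their mixed derivatives through derivatives of lower order. So they are determined by their restrictions to the coordinate axes through one point. Taking this point in $\Lambda$ with $x_2=0$, we see that $x_2\mapsto-x_2$ is a local isometry of $M$.

Let $s$ be its global extension. It fixes $\f t$. Its mirror $F$ is a coordinate hypersurface near a regular point, which gives~2. By analyticity, $s$ fixes the whole curve $\zeta\in\R$ in $\Lambda$, including $x$, and the normal of $F$ along this curve is tangent to $\Lambda$. This gives~1.
\end{proof}

\begin{Corollary}\label{cart}
A regular orthogonal St\"ackel system on Euclidean space belongs to Cartesian coordinates.
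\end{Corollary}

\begin{proof}
Killing tensors are polynomial. If $W$ contains a non-constant one, then a sequence $W_j$ of homothetic images of $W$ converges to a space $W_\infty$ containing a homogeneous tensor of positive degree. By Lemma~\ref{compact}, $W_\infty$ is a St\"ackel system, and it is singular at the origin. Take $x$, $E$ and $\Lambda$ for $W_\infty$ as in the last proof. By \eqref{foci}, the eigenlines in $E$ have non-zero index along the boundary of a small disc about $x$ in $\Lambda$. The same then holds for the eigenlines of $W_j$, for large $j$, in the nearby spectral plane bundle over this disc. But these lines extend over the disc, since $W_j$ is regular.
\end{proof}

\subsection{Zeros of ignorable fields}

\begin{Proposition}[axes]\label{axis}
Let $(\f t,W)$ be a St\"ackel system on a complete simply connected manifold.
\begin{enumerate}
\item Let $\f t_x\subset\f t$ be the isotropy algebra at $x$ and $d=\dim\f t_x$. Then $\f t_x$ acts on $T_xM$ as the span of the rotations of $d$ mutually orthogonal planes. For each $Y\in\f t$, the form $dY^\flat$ vanishes on the space of vectors fixed by $\f t_x$ and orthogonal to $\f t(x)$.
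\item Let $F$ be a component of codimension two of the zero set of some $Y\in\f t$. Then the restrictions of $\f t$ and $W$ form a St\"ackel system on $F$, and one of the involutions $\sigma$ fixes a point of $F$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Extend a basis $Y_1,\dots,Y_d$ of $\f t_x$ to a basis of $\f t$. Since $V^\perp$ is integrable, $dY^\flat\wedge Y_1^\flat\wedge\dots\wedge Y_r^\flat=0$. For generic $z\in T_xM$, the space $\f t_xz$ has dimension $d$ by (a), and it is orthogonal to $\f t(x)$. The lowest order term of the identity at $x$ says that $dY^\flat(x)$ vanishes on $(\f t(x)+\f t_xz)^\perp$. This implies the second assertion.

For $Y\in\f t_x$, the space $\f t(x)$ is in the kernel of $dY^\flat(x)$. So this form vanishes on a subspace of codimension $d$ and has rank at most $2d$. Hence the abelian algebra $\f t_x$ rotates at most $d$ planes. It acts faithfully, which proves the first assertion.

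2. By (a), $\f t$ spans a space of dimension $r-1$ at generic points of $F$. Take a regular point $z$ close to such a point, and let $\sigma$ fix $z$. Then $\sigma$ fixes the geodesic from $z$ to the nearest point $x\in F$. As $\sigma$ reverses $Y$, it acts as a reflection on the normal plane of $F$ at $x$. So the component $\Sigma$ through $z$ of its fixed set meets $F$, near $x$, in a hypersurface $\Sigma'$ of $\Sigma$. Counting dimensions gives $TF=T\Sigma'\oplus V$ along $\Sigma'$.

The elements of $W$ are invariant under $Y$, so they preserve $TF$. They also restrict to an orthogonal system on $\Sigma$. By Lemma~\ref{cluster}, generic points of $\Sigma'$ are regular for this system. The normal of $\Sigma'$ in $\Sigma$ is a common eigenvector, so $\Sigma'$ is a coordinate hypersurface there. Hence the restrictions of $W$ to $F$ are $\f t$-invariant, block diagonal, and have $m-1$ independent eigenvalues along coordinate lines of $\Sigma'$. They form a St\"ackel system with $\f t|_F$.
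\end{proof}

\section{Homogeneous manifolds: the regular case}\label{s5}

\subsection{Invariant St\"ackel systems}

We call $(M,\f z)$ a \emph{separable pair} if $M$ is simply connected, $\f z$ is a space of Killing fields, the isometries fixing every element of $\f z$ act transitively, and $\f z\subset\f t$ for some St\"ackel system. We are interested in $\f z=0$. The general case is needed for the induction.

Let $G$ be the identity component of this group of isometries. For any St\"ackel system with $\f z\subset\f t$ we have $\f t\subset\f g$, and $\sigma$ normalises $G$. Choose a Levi decomposition $\f g=(\f g_c\oplus\f g_n)\ltimes\f r$, where $\f g_c$ is compact and $\f g_n$ has no compact ideals. Choose an Iwasawa decomposition $\f g_n=\f k+\f a+\f n$ and put
\[
\f b=\f a+\f n+[\f g,\f r].
\]
In every finite-dimensional representation of $\f g$, the algebra $\f b$ is triangular over $\R$, and $\f n+[\f g,\f r]$ acts nilpotently.

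\begin{Lemma}\label{borel}
If there is a St\"ackel system with $\f z\subset\f t$, then there is a $\f b$-invariant one with $\f z\subset\f t$ and the same $r$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{compact}, these systems form a compact $G$-invariant subset of a projective space, via the Pl\"ucker and Segre embeddings. If $X$ has real eigenvalues, then $\lim_{s\to\infty}[e^{sX}v]$ exists and is fixed by $X$. Apply this successively along a complete flag of ideals of $\f b$.
\end{proof}

\subsection{A transitive solvable group}

If a homogeneous manifold $G/H$ is contractible, then $H$ is a maximal compact subgroup. So every compact subgroup of $G$ has a fixed point, and $G$ has no non-trivial compact normal subgroup. Recall also that a component of the fixed set of an isometry $\sigma$ normalising $G$ is homogeneous under the centraliser of $\sigma$ in $G$.

\begin{Lemma}\label{solv}
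Let $\f t\subset\f g$ be an abelian subalgebra normalised by $\f b$. Suppose that $M=\Sigma\times\f t$, where $\Sigma$ is a diagonal space orthogonal to the orbits, and that $\sigma(x,t)=(x,-t)$ normalises $G$. Then there is a connected solvable subgroup $S_0\subset G$ which normalises $\f t$ and acts simply transitively on $\Sigma$. Moreover, the derived algebra of $\f s_0+\f t$ lies in $\f b$.
\end{Lemma}

\begin{proof}
Let $\f u$ be the sum of $\f n$ and the nilradical of $\f g$. Let $\f m$ be the centraliser of $\f a$ in $\f k$.

\emph{Step 1: $\f t\subset\f u$.} The projection $\f t'$ of $\f t$ to $\f g_n$ is abelian and normalised by $\f a+\f n$. In particular it is a sum of $\f a$-weight spaces. An element $X\in\f t'$ of weight zero is semisimple and satisfies $(\ad X)^2\f n=0$. So it commutes with $\f n$, and by duality with the negative root spaces. Hence $X=0$. A vector of negative weight would give a non-zero vector of weight zero, by bracketing with its image under the Cartan involution. Thus $\f t'\subset\f n$.

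For $Y=Y_c+Y_n+Y_r\in\f t$, the operator $\ad Y$ maps $\f r\to[\f g,\f r]\to\f t\to0$. On an irreducible subquotient of the $\f g$-module $\f r_\C$, the three summands commute. Here $Y_n$ is nilpotent, $Y_r$ is scalar, and $Y_c$ is semisimple and trace free. Their sum is nilpotent, so $Y_r$ and $Y_c$ act by zero. Therefore $Y_r$ is in the nilradical, and $Y_c$ is in the centraliser of $\f r$ in $\f g_c$. This centraliser generates a compact normal subgroup of $G$, so it is zero.

\emph{Step 2: $\f t$ is the $(-1)$-eigenspace of $\sigma$ in $\f u$.} By (b), $X-\sigma_*X\in\f t$ for $X\in\f n$. So $\sigma$ preserves $\f u$. If $X\in\f u$ is reversed by $\sigma$, it agrees at a point of $\Sigma$ with some $Y\in\f t$. Then $\ad(X-Y)$ is both nilpotent and semisimple. So $X-Y$ is central and has a zero, whence $X=Y$.

The normaliser $\f q=\f g_c+\f m+\f a+\f n+\f r$ of $\f u$ is therefore $\sigma$-invariant, and its fixed subalgebra $\f q^\sigma$ normalises $\f t$.

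\emph{Step 3: transitivity.} The parabolic subalgebra $\f q/\f r$ is the sum of the non-negative eigenspaces of a grading element. The standard grading elements form an affine space, so one of them is fixed by $\sigma$. Hence $(\f q/\f r)^\sigma$ is parabolic in the reductive algebra $(\f g/\f r)^\sigma$. It follows that $\f q^\sigma$ contains a solvable algebra $\f s'=\f a'+\f n'+\operatorname{rad}\f g^\sigma$, where $\f k'+\f a'+\f n'$ is an Iwasawa decomposition of a Levi factor of $\f g^\sigma$, compact ideals included. As $\f g^\sigma$ is transitive on $\Sigma$, so is $\f s'$, provided that $\f k'$ has a fixed point on $\Sigma$.

For this it suffices to show that the connected isometry group of $\Sigma$ is linear. Indeed, its connected semisimple subgroups then have finite centre, so $\f k'$ generates a compact group. Write the metric of $\Sigma$ as $|du|^2+\sum e^{-2c_j(u)}dy_j^2$ with linear forms $c_j\ne0$. A central isometry commutes with all maps $(u,y_j)\mapsto(u+\tau,e^{c_j(\tau)}y_j+b_j)$. So it has the form $(u,y_j)\mapsto(u+u^0,y_j+e^{c_j(u)}y_j^0)$. Such a map is isometric only if $y^0=0$ and all $c_j(u^0)=0$. Thus the centre consists of translations of the Euclidean de Rham factor. The adjoint representation and the affine action on this factor together are faithful.

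Finally, $[\f s',\f s']$ consists of $\ad$-nilpotent elements, so it meets the isotropy algebra trivially. Let $\f s_0\supset[\f s',\f s']$ be a complement to the isotropy algebra in $\f s'$. It is a subalgebra, and its group is simply transitive because $\Sigma$ is simply connected. The quotient $\f q/(\f n+[\f g,\f r])$ is a compact Lie algebra, so the image of the solvable algebra $\f s_0+\f t$ in it is abelian. This proves the last assertion.
\end{proof}

\subsection{The section}

\begin{Lemma}\label{section}
Let a simply connected manifold $\Sigma$ have a regular orthogonal St\"ackel system $W$ and a simply transitive solvable group $S_0$ of isometries. Suppose $\f n_0=[\f s_0,\f s_0]$ preserves $W$. Then the separation coordinates can be written as $(u,y)\in\R^p\times\f y$, in such a way that
\begin{equation}\label{sec}
g=\sum_adu_a^2+\sum_je^{-2c_j(u)}dy_j^2,
\end{equation}
where each $c_j$ is a multiple, possibly zero, of a single $u_a$. With $c=\diag(c_j)$, the algebra $\f s_0$ consists of fields
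\begin{equation}\label{fields}
\tau\cdot\p_u+(Dy+b)\cdot\p_y,\qquad D-c(\tau)\text{ skew symmetric}.
\end{equation}
The maps $D$ commute with each other and with all $c(u)$, and their images lie in $\f n_0\subset\f y$.
\end{Lemma}

\begin{proof}
Let $\f y$ be the span of all Killing fields of the form $\xi_j(x_j)\p_j$. A non-zero field of this form has no zeros, since it cannot vanish on a hypersurface. So we can write it as $\p_{y_j}$ with $y_j\in\R$. By Lemma~\ref{product}, $\Sigma=\Sigma_1\times\f y$ with a metric $g_1+\sum dy_j^2/h^j$, where the $h^j$ are functions on $\Sigma_1$. By Lie's theorem $\f n_0$ acts nilpotently on Killing tensors. Proposition~\ref{unip} and Lemma~\ref{ign} give $\f n_0\subset\f y$.

The quotient $\Sigma/N_0=\Sigma_1\times\f y/\f n_0$ is a Euclidean space, on which $S_0/N_0$ acts by translations. The totally geodesic submanifold $\Sigma_1$ is an affine subspace $\R^p$. Along a line in it, the fields of $\f y/\f n_0$ have the form $(1+sB)Y$, where $B$ is a shape operator of an orbit and so symmetric. They never become dependent, so $B=0$. Thus $\f y/\f n_0$ also acts by translations.

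Consequently, for $\gamma\in S_0$ and $Y\in\f y$, the Killing field $\gamma_*Y-Y$ is tangent to the $N_0$-orbits. It commutes with $\f n_0$, so it lies in $\f n_0$ by (a). Hence $S_0$ normalises $\f y$ and acts by maps $(u,y)\mapsto(u+\tau,Cy+b)$. The $C$ commute, because $N_0$ acts trivially on $\f y$, and $C-1$ takes values in $\f n_0$.

The matrix $h=\diag(h^j)$ satisfies $h(u+\tau)=Ch(u)C^t$. So the diagonal matrices $(\p_ah)h^{-1}$ have constant spectrum. They are therefore constant and commute with all $C$. After rescaling the $y_j$ we get $h=e^{2c(u)}$ with $c$ linear, and $CC^t=e^{2c(\tau)}$. This proves \eqref{fields}. By Corollary~\ref{cart}, the separation coordinates on $\Sigma_1$ are Cartesian coordinates $u_a$. Now \eqref{LC} gives $\p_a\p_{a'}e^{2c_j}=0$ for $a\neq a'$, so $c_j$ involves only one of them.
\end{proof}

\begin{Proposition}[the regular case]\label{regular}
Let $(M,\f z)$ be a separable pair with a regular $\f b$-invariant St\"ackel system such that $\f z\subset\f t$. Suppose its section is a diagonal space. Then $M$ is a St\"ackel group, and $\f z\subset\f t^\rho$.
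\end{Proposition}

\begin{proof}
We have $M=\Sigma\times\f t$ by Lemma~\ref{product}. Lemma~\ref{solv} gives a group $S_0$, to which Lemma~\ref{section} applies. Let $\rho$ be its representation on $\f t$. It fixes $\f z$, and $Q(\gamma x)=\rho(\gamma)Q(x)\rho(\gamma)^t$. For the metric \eqref{sec}, the equations \eqref{LC} read
\begin{equation}\label{LCQ}
\p_{u_a}\p_{u_{a'}}Q=0,\qquad\p_{u_a}\p_{y_j}Q=2(\p_{u_a}c_j)\,\p_{y_j}Q,\qquad\p_{y_j}\p_{y_{j'}}Q=0
\end{equation}
for $a\ne a'$ and $j\ne j'$.

The group $S_0$ may rotate the coordinates $y_j$. To deal with this, consider the matrices $c(u)$ and $h\cdot(\p_{y_j}\p_{y_{j'}}f)$, at all points of $\Sigma$ and for all linear combinations $f$ of components of $Q$. They are diagonal. By equivariance, their set is invariant under conjugation by the linear parts $C$. As $S_0$ is connected, it preserves each of their joint eigenspaces $\f y_b$. On each $\f y_b$ the form $c$ and the Hessians of the functions $f$ are scalar. So \eqref{LCQ} holds for \emph{every} choice of orthonormal bases in the $\f y_b$.

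The maps $D$ in \eqref{fields} are normal and commute. So $\f y=\f y'\oplus\f y''$ orthogonally, where $\f y'$ is their common kernel and $\f y''\subset\f s_0$ is the sum of their images. This splitting is compatible with the blocks, and $c=0$ on $\f y'$. The fields \eqref{fields} in $\f s_0$ with $b\in\f y'$ form an abelian complement to $\f y''$. By simple transitivity, $(\tau,b)$ identifies this complement with $\R^p\oplus\f y'$. Choose orthonormal coordinates in the spaces $\f y'\cap\f y_b$, count them among the $u_a$, and rename $\f y''$ as $\f y$.

Now $\f s_0=\R^p\ltimes_D\f y$ is as in the introduction, and the point $(u,y)$ is the image of the origin under $\exp(y)\exp(u)$. So the metric is \eqref{group}. At the origin, the equations \eqref{LCQ} become \eqref{alg}.
\end{proof}

\section{Homogeneous manifolds: the singular case}\label{s6}

\subsection{Rotations of a plane in the isotropy algebra}

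The next lemma is a standard fact about linear Lie algebras. We include the short proof.

\begin{Lemma}\label{rank2}
Let $H\subset\mathrm{SO}(n)$ be compact and connected, and let $Y\in\f h$ have rank two. Let $\f l$ be the ideal generated by $Y$ and $\D=\f l\,\R^n$. Then $\f l=\f{so}(\D)$ with $\dim\D\geq3$, or $\f l=\f u(\D)$ for an orthogonal complex structure $J$ on $\D$.
\end{Lemma}

\begin{proof}
The space $\D$ is spanned by the planes of the $H$-conjugates of $Y$. An $\f l$-invariant subspace either contains such a plane or is orthogonal to it. As $H$ is connected, the same alternative holds for all these planes. So $\D$ is irreducible.

Suppose $\D_\C$ is irreducible. The eigenvalues of $Y$ grade it as $\D_1\oplus\D_0\oplus\D_{-1}$, with $\D_{\pm1}$ lines, and they grade $\f{so}(\D_\C)$ in degrees $-1,0,1$. The line $\D_1$ is preserved by $\f l_0+\f l_1$, so it generates $\D_\C$ under $\f l_{-1}$. Hence $\f l_{-1}\D_1=\D_0$, which means $\f l_{-1}=\f{so}_{-1}$. By conjugation $\f l_1=\f{so}_1$, and these two spaces generate $\f{so}(\D_\C)$.

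Otherwise $\D$ has an invariant orthogonal complex structure, and $Y$ has complex rank one. The same argument applies to the grading $\D=\D_1\oplus\D_0$ and gives $\f l_\C=\f{gl}(\D)$.
\end{proof}

\subsection{The fibration}

For mirrors, the following argument is close to Nikolayevsky's description of totally geodesic hypersurfaces in homogeneous spaces \cite N.

\begin{Proposition}[the singular case]\label{singular}
Let $(M,\f z)$ be a separable pair with a $\f b$-invariant St\"ackel system, $\f z\subset\f t$, which is not regular. Then one of the following holds.
\begin{enumerate}
\item $M$ is a Riemannian product $\R\times M'$ or $S^k\times M'$, $k\ge2$, with $\f z$ tangent to $M'$. The system restricts to a St\"ackel system on a submanifold $F$. Here $F=M'$ or, for the second product, $F=S^j\times M'$ with $1\le j<k$.
\item There are a $G$-invariant field $Z\in\f t$ and a Riemannian submersion $M\to\C P^k$ with totally geodesic fibre $(M',g')$, where $Z\ne0$ if $k=1$. Locally
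\begin{equation}\label{twist}
g=g_{\C P^k}+g'(\,\cdot+\theta Z,\ \cdot+\theta Z),
\end{equation}
where $\theta$ is a local connection form of the Hopf bundle, and $Z$ and $\f z$ are fields on $M'$. There are $Y_1,\dots,Y_k\in\f t$ which vanish on one fibre and rotate $k$ orthogonal normal planes of it. The system restricts to a St\"ackel system on the universal cover of this fibre. Every round sphere factor of $M$ orthogonal to $\f z$ is tangent to the fibres.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: two invariant distributions.} If a non-zero element of $\f t$ has a zero, Proposition~\ref{axis} gives $Y\in\f t$ with an axis $F$ of codimension two, and a point $x\in F$ fixed by some $\sigma$. Otherwise, Proposition~\ref{mirror} gives $x$, $s$ and a mirror $F$. In both cases
\begin{equation}\label{tangent}
\f b(x)\subset T_xF.
\end{equation}
For a mirror this holds because $\f b$ preserves the singular set. For an axis, $(\ad Y)^2\f b=0$ and $\ad Y$ is semisimple, so $\f b$ commutes with $Y$.

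Let $H$ be the isotropy group of $x$ in $G$. It is connected. For an axis, apply Lemma~\ref{rank2} to $Y$. For a mirror whose normal $\nu$ is moved by some $A\in\f h$, apply it to $Y=A-sAs$, which rotates a plane containing $\nu$. In both cases let $L\subset H$ be the group of $\f l$. For a mirror with $\f h\nu=0$, put $\D=\R\nu$, $\f l=0$ and $L=\{1,s\}$.

In all cases $\D$ contains the normal space of $F$ and extends to a $G$-invariant distribution. Its complement $\E=\D^\perp$ is, at $x$, the fixed space of $L$. So every $L$-equivariant linear map $\E\otimes\E\to\D$ or $\D\to\E$ vanishes. In particular $\E$ is a totally geodesic foliation. The fields in $\f z$ are tangent to it.

\emph{Step 2: the foliation $\E$ is Riemannian.} Write $\f g=\f g^L\oplus\f g_L$, where $\f g_L$ is the sum of the non-trivial irreducible $L$-submodules. The stabiliser of the leaf through $x$ is $\f e=\f g^L\oplus[\f l,\f l]$. An element $X\in\f g^L$ acts on $\f g/\f e\cong\D$ by a real or complex scalar. We have to show that its real part $\chi$ is zero.

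Suppose $\chi\ne0$. As $X$ commutes with $\f l$, the space $\f d=[X,\f g_L]$ is an $L$-invariant complement to $[\f l,\f l]$ in $\f g_L$, and $\f d(x)=\D$. The eigenvalues of $\ad X$ on $\f g_L$ have real parts $0$ and $\chi$. Hence $[\f d,\f d]\subset\f g^L$ and $[[\f d,\f d],\f d]=0$. So $\f d+[\f d,\f d]$ is a nilpotent ideal in the ideal $\f g_L+[\f g_L,\f g_L]$ of $\f g$, and therefore lies in $\f r$. Then $\f d=[X,\f d]\subset\f b$, contradicting \eqref{tangent}.

\emph{Step 3: the base.} If $\dim\D=1$, the foliation is parallel, so $M=\R\times M'$ and $F=M'$. Let $\dim\D\geq2$. The image $\bar{\f g}$ of $\f g$ acts transitively on the local leaf space, with isotropy algebra $\f{so}(\D)$ or $\f u(\D)$. In the second case $\nabla J=0$, because $-1\in\mathrm U(\D)$. So the leaf space is a real or complex space form, and $\bar{\f g}$ is its algebra of all Killing fields, respectively of all holomorphic ones.

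If the leaf space is flat, the image of $[\f g,\f r]$ contains the translations. If its curvature is negative, the image of $\f a+\f n$ is an Iwasawa subalgebra. In both cases $\f b(x)$ projects onto $\D$, contradicting \eqref{tangent}. So the curvature is positive. Since $M$ is simply connected, we obtain an equivariant Riemannian submersion onto $S^k$ or $\C P^k$.

The integrability tensor $\Lambda^2\D\to\E$ is $L$-invariant. For $\f l=\f{so}(\D)$ it vanishes. For $\f l=\f u(\D)$ it equals $-d\theta\otimes Z$, with a $G$-invariant field $Z$ tangent to $\E$. If $\f l=\f{so}(\D)$, or if $\dim\D=2$ and $Z=0$, then $M$ is a product $S^k\times M'$. The field $Y$, respectively the reflection $s$, acts only on the sphere, and we are in case~1. This covers all mirrors. Indeed, $s$ normalises $\f l$, so in the unitary case $sJs=\pm J$. For a reflection this forces $\dim\D=2$ and the minus sign. Then $s$ reverses $d\theta$ and fixes $\E_x$, so $Z=0$.

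\emph{Step 4: the local form over $\C P^k$.} In the remaining case $F$ is an axis and $\f l=\f u(\D)$. The fibres are totally geodesic, so the flows of horizontal lifts $\tilde v$ are isometries between fibres. Hence $Z$ is a Killing field on each fibre. For $Z'\in\f z+\R Z$, the map $v\mapsto[\tilde v,Z']$ is an invariant tensor $\D\to\E$, so it vanishes. The fields $\tilde v+\theta(v)Z$ therefore define a flat connection preserving $g'$, $Z$ and $\f z$. Its trivialisation gives \eqref{twist}, and shows that $Z$ is a Killing field of $M$.

The involution $\sigma$ fixes $x$ and reverses $Y$, so it normalises $\f l$. The element $Y$ has a non-zero component along the centre $\R J$ of $\f l$. Hence $\sigma$ reverses $J$, and consequently $Z$. As $Z$ commutes with $\f t$, (b) gives $Z\in\f t$.

A round sphere factor orthogonal to $\f z$ contributes a full orthogonal algebra as a direct summand of $\f h$. Our $Y$ does not lie in such a summand, since we are not in the product case of Step~3. Having rank two, it acts trivially on the sphere. So the sphere is tangent to $\E$.

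\emph{Step 5: the fibre.} At a regular point $z$ fixed by $\sigma$, the differential of $\sigma$ anticommutes with $J$. So its $(-1)$-eigenspace $\f t(z)$ meets $\D$ in dimension $k$. Thus the image of $\f t$ in $\f{su}(k+1)$ is the algebra of a maximal torus. Let $x_0\in M$ lie over a fixed point of this torus. Then $\f t(x_0)\perp\D$, and $\D_{x_0}$ is the sum of $k$ complex weight lines. The fixed space of $\f t_{x_0}$ in $\D_{x_0}$ is a sum of some of these lines.

Choose $Y'\in\f t$ with generic image $\bar Y'$ in $\f{su}(k+1)$. After subtracting a multiple of $Z$ we have $Y'\perp Z$ at $x_0$. Then $dY'^\flat$ agrees with $d\bar Y'^\flat$ on $\D_{x_0}$, so it is non-zero on each weight line. By Proposition~\ref{axis}(1), $\f t_{x_0}$ fixes none of the lines. Hence $\D_{x_0}$ is the sum of $k$ of the planes in that proposition. Let $Y_1,\dots,Y_k\in\f t$ be their rotations. The fibre through $x_0$ is a component of their common zero set. Applying Proposition~\ref{axis}(2) $k$ times, and passing to the universal cover each time, gives the St\"ackel system on the fibre.
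\end{proof}

\section{The classification}\label{s7}

We use the theorem of Matveev and Nikolayevsky \cite{MN}: on a Riemannian product with a compact factor, every Killing tensor is a sum of products of Killing tensors of the factors, of ranks zero, one and two. In particular, all Killing fields and Killing tensors on $S^1\times M'$ are invariant under the circle.

\subsection{Orthogonal separation}

\begin{proof}[Proof of Theorem~\ref{T:orth}]
Spheres, lines and the spaces \eqref{diag} are orthogonally separable, and so are their products. For the converse we use induction on the dimension. Put $\f z=0$ and choose a $\f b$-invariant orthogonal system $W$ by Lemma~\ref{borel}.

Suppose $W$ is not regular. As $\f t=0$, we are in case~1 of Proposition~\ref{singular}, and $F$ is orthogonally separable. By induction, the universal cover of $F$ is a product of the stated form. The spaces \eqref{diag} are contractible, and their curvature tensor has no nullity. So they have no sphere or line as a de Rham factor. By uniqueness of the de Rham decomposition, $M'$ has the stated form, and hence so has $M$.

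Suppose $W$ is regular, so that $M$ is contractible. Let $\f y$ be the span of the Killing fields $\xi_j(x_j)\p_j$. It is normalised by $\f b$. It contains $\f n+[\f g,\f r]$, by Proposition~\ref{unip} and Lemma~\ref{ign}. If $\f y=0$, then $\f g$ is the direct sum of $\f g_c$ and its centre. Since $G$ has no compact normal subgroup, $\f g$ is abelian and $M$ is Euclidean. If $\f y\ne0$, then $M=\Sigma_1\times\f y$. Here $\Sigma_1$ is homogeneous, contractible, orthogonally separable and of smaller dimension, so it is a diagonal space. By Lemma~\ref{solv}, applied to $\f y$, there is a simply transitive solvable group $S_0\ltimes\f y$ on $M$ whose derived algebra preserves $W$. By Lemma~\ref{section}, $M$ is a diagonal space.
\end{proof}

\subsection{Separation coordinates on the models}\label{ss:models}

Let $L_{jk}=\mu_j\p_k-\mu_k\p_j$ be the rotation fields of a unit sphere $\sum\mu_j^2=1$. An orthogonal St\"ackel system on it is \emph{diagonal} if it lies in the span of the $L_{jk}^2$. Equivalently, its algebraic curvature tensors are diagonal in the sense of \cite S. Spherical coordinates give an example. For $K=L_{jk}^2$ we have $K\,d(\mu_k^{-2})=d(\mu_j^2/\mu_k^2)$, and $K\,d(\mu_i^{-2})=0$ for $i\ne j,k$. So every function $\mu_j^{-2}$ solves \eqref{LC} for every diagonal system.

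On a St\"ackel group, the equations \eqref{LCQ} hold everywhere, for any orthonormal bases of the blocks. To see this, differentiate $Q$ and move the exponentials to the left, using $B_ve^{\sum u_aA_a}=e^{\sum u_aA_a}B_{v'}$ with $v'=e^{-\sum u_aD_a}v$. The map $v\mapsto v'$ preserves the blocks and orthogonality within them. So \eqref{LCQ} reduces to \eqref{alg}.

Now write the complex coordinates on $S^{2k_i+1}$ as $\mu_{ij}e^{\mathrm i\varphi_{ij}}$ with $\mu_i\in S^{k_i}$, as in \cite{BKW}. In the quotient \eqref{bundle} we have $\sum_j\p_{\varphi_{ij}}=Z_i$. The inverse of \eqref{model} is therefore
\begin{equation}\label{inverse}
g_S^{-1}+\sum_i\kappa_i\Bigl(g_{S^{k_i}}^{-1}+\sum_j\mu_{ij}^{-2}\,\p_{\varphi_{ij}}^2-Z_i^2\Bigr),
\end{equation}
with constants $\kappa_i>0$ given by the scales of the $g_i$. Choose a diagonal system on each $S^{k_i}$. Then \eqref{inverse} has the form \eqref{nf} and satisfies \eqref{LC}, with ignorable algebra spanned by $\f t$ and the $\p_{\varphi_{ij}}$. This proves that all manifolds in Theorem~\ref{T:main} are separable.

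\subsection{General separation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For a separable pair $(M,\f z)$, let $M_0$ be the manifold left after removing all de Rham factors which are round spheres orthogonal to $\f z$. We prove by induction on $\dim M$:
\begin{quote}
$M_0$ is locally isometric to a metric \eqref{model}, by an isometry taking $\f z$ into $\f t^\rho$.
\end{quote}
Here the $\theta_i$ are local connection forms, and no discreteness is required. Choose a $\f b$-invariant system with $\f z\subset\f t$.

If it is regular, its section is homogeneous and contractible. By Theorem~\ref{T:orth} the section is a diagonal space, and Proposition~\ref{regular} gives the claim. Otherwise we apply Proposition~\ref{singular}.

Consider case~1. If $M=\R\times M'$, apply the induction hypothesis to $M'$ and add a coordinate $u_a$ with $D_a=0$ and $A_a=0$. If $M=S^k\times M'$ and $F$ is $M'$ or $S^j\times M'$ with $j\ge2$, then $(F,\f z)$ is a smaller separable pair with the same $M_0$. If $F=S^1\times M'$, the generator $X$ of the circle annihilates the restricted system. By Lemma~\ref{ign} we may include $X$ in its ignorable algebra. Reducing $Q$ modulo $X$ preserves \eqref{nf} and \eqref{LC} and gives the metric of $M'$. So $(M',\f z)$ is a smaller separable pair with the same $M_0$.

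In case~2, the universal cover of the fibre forms a separable pair with $\f z'=\f z+\R Z$. The spheres removed from $M$ are factors of the fibre. Conversely, by \eqref{twist}, a sphere factor of the fibre orthogonal to $\f z'$ is a factor of $M$. So $M_0$ is locally obtained from the manifold $M_0'$ of this pair by \eqref{twist}. By induction $M_0'$ is of the form \eqref{model}, with $\f z'\subset\f t^\rho$. Formula \eqref{twist} adds one factor $\C P^k$ and replaces $dt$ by $dt+\theta Z$. This completes the induction.

Now let $\f z=0$. The Lie algebra of the simply connected group $\prod\mathrm{SU}(k_i+1)\times S$ acts on the local model by Killing fields. So this group acts on $M_0$. The stabiliser of a point over the base points $[1:0:\dots:0]$ contains the one-parameter groups
\[
\varphi\mapsto\bigl(\diag(e^{\mathrm i\varphi},e^{-\mathrm i\varphi},1,\dots,1),\ -\varphi Z_i\bigr)\in\mathrm{SU}(k_i+1)\times\f t.
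\]
Hence it contains all $2\pi Z_i$. As $\f t$ acts locally freely at this point, the $Z_i$ generate a discrete group, and \eqref{bundle} is defined. The manifolds $M_0$ and $P$ are complete, simply connected, analytic and locally isometric. So they are isometric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
The space $P$ is a bundle over $\prod\C P^{k_i}$ with fibre $S/\sum2\pi\mathbb ZZ_i$. It is compact exactly if $S=\f t$ is spanned by the $Z_i$. This proves~1.

For 2 we may assume that the group is simply connected. If it is contractible, it is the universal cover of $\mathrm{SL}(2,\R)$. Otherwise its description in Theorem~\ref{T:main} has a sphere factor or $l\ge1$. Rotating one coordinate plane of one of the spheres gives an element of rank two in an isotropy algebra. A simple group with a left invariant metric is normal in its connected isometry group, by \cite{OT} in the compact and \cite{Go} in the non-compact case. So the isotropy algebra acts on its Lie algebra by derivations, which are inner. A real simple Lie algebra has an element with $\operatorname{rank}\ad X=2$ only in dimension three.
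\end{proof}

\subsection{The classification space in the compact case}

\begin{proof}[Proof of Theorem~\ref{T:moduli}]
Consider separable pairs $(M,\f z)$ for which $\f g$ is a compact Lie algebra and no line or round sphere factor is orthogonal to $\f z$. The pair $(P,0)$ is one. We claim that $\f t$ is maximal abelian in $\f g$ for every St\"ackel system with $\f z\subset\f t$. Note that $\f b=0$, so every system is $\f b$-invariant.

If the system is regular, $M$ is contractible. Then $\f g$ is abelian, $M$ is Euclidean, and $\f z=\f g$. Otherwise we are in case~2 of Proposition~\ref{singular}. By \eqref{twist}, the Killing fields of the fibre commuting with $\f z+\R Z$ extend to a subalgebra of $\f g$, and factors of the fibre orthogonal to $\f z+\R Z$ are factors of $M$. So the claim holds for the universal cover of the fibre, by induction. Let $X\in\f g$ commute with $\f t$. It is tangent to the fibre on which $Y_1,\dots,Y_k$ vanish. After subtracting an element of $\f t$, it vanishes on that fibre. Its linearisation commutes with those of the $Y_i$, so $X$ is a linear combination of them. This proves the claim.

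All maximal tori are conjugate. So we may assume that $\f t$ is the ignorable algebra of Section~\ref{ss:models}. Its section is covered by $\prod S^{k_i}$. By \eqref{KE}, a St\"ackel system with this $\f t$ is determined by the orthogonal system $W'$ which it induces on $\prod S^{k_i}$.

The Killing tensors of a sphere are quadratic in its Killing fields. By \cite{MN} the same holds for $\prod S^{k_i}$. The torus contains all sign changes $\mu_{ij}\mapsto-\mu_{ij}$, so they fix each element of $W'$. Averaging over them shows that $W'$ consists of linear combinations of the squares of the rotation fields of the factors. The projection $W_i$ of $W'$ to the $i$-th factor consists of commuting tensors, so $\dim W_i\le k_i$ by (d). Since $\dim W'=\sum k_i$, we get $W'=\bigoplus W_i$, and each $W_i$ is a diagonal St\"ackel system.

Conversely, every choice of diagonal systems $W_i$ occurs, by Section~\ref{ss:models}. By the theorem of Sch\"obel and Veselov \cite{SV}, the diagonal St\"ackel systems on $S^k$ form the variety $\bar M_{0,k+2}(\R)$.
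\end{proof}

\end{document}
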